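\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Universality classes of pseudo-transitions in one-dimensional models
with nearest neighbor interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some one-dimensional models show a steep entropy step and a giant specific
heat peak, although their free energy is analytic. These pseudo-transitions
are usually described by two competing sectors, and they have been conjectured
to share the exponents $\alpha=\gamma=3$ and $\nu=1$. We determine all their
scaling functions for transfer matrices of any finite size $q$, without
assuming a block structure. Every scaling limit of the free energy with a
finite step is the leading eigenvalue of a matrix $G+yS+zM$ of size at most
$q$. Here $y$ and $z$ are the scaled temperature and field, $S$ and $M$ are
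diagonal, and $G$ is non-negative off the diagonal. Every such function
occurs, and finitely many of them account for the whole of any entropy step.
The possible specific heat exponents are exactly $\alpha=2+p/d$, with positive
integers satisfying $p+d\leqslant q$. We prove that $\alpha=3$ for symmetric
transfer matrices of every size. In general the conjecture is false: a
decorated Ising ladder with pair interactions has $\alpha=4$ above the
pseudo-critical temperature and $\alpha'=5/2$ below it.
\end{abstract}

\maketitle

A one-dimensional system with short range interactions has no phase transition
at finite temperature, a fact that goes back to van Hove \cite{hove}. For a
finite transfer matrix with positive elements it follows from the
Perron-Frobenius theorem, and Cuesta and S\'anchez \cite{cuesta} have discussed
how far it extends. These theorems give analyticity, but they do not say what
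the free energy looks like when it comes close to being singular.

Several decorated models do come very close. Among them are the spin-electron
double-tetrahedral chain \cite{galisova}, the Ising-XYZ diamond chain
\cite{torrico}, and Ising-Heisenberg ladders and tubes \cite{ladder,tube}.
Their entropy almost jumps and their specific heat almost diverges. De Souza and
Rojas \cite{souza}, using the terms quasi-phase and pseudo-transition of Timonin
\cite{timonin}, traced this behavior to a symmetric $2\times2$ transfer matrix
whose diagonal elements $w_0$ and $w_2$ cross while the off-diagonal element
$w_1$ is tiny. Later work related the effect to the residual entropy
\cite{residual} and to an effective Ising chain \cite{krok}, and showed that it
can be made arbitrarily sharp at a fixed temperature \cite{yin,yinpotts}.

Rojas, Stre\v{c}ka, Lyra and de Souza \cite{universal} found that the flanks of
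the peaks in four models follow power laws. The exponents are $\alpha=\alpha'=3$
for the specific heat, $\gamma=\gamma'=3$ for the susceptibility and
$\nu=\nu'=1$ for the correlation length, and these authors conjectured that the
values are universal. Departures are known under a global constraint, namely a
fixed impurity density \cite{dilute}. The most general treatments of larger
transfer matrices \cite{spectral,weak} assume two weakly coupled dominant blocks
and project onto them, which leads back to the $2\times2$ formula. Here we drop
these assumptions and classify the possible scaling functions and exponents for
every finite transfer matrix.

Some of our tools have a history in other problems. Small effective transfer
matrices describe first-order transitions in long cylinders
\cite{privman,borgs}. Our elimination of sectors is the stochastic
complementation of Markov chain theory \cite{meyer}, and the large deviations of
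a metastable chain are known to be governed by a hierarchy of reduced chains
\cite{bgl,landim}. Optimal cycles determine the exponents in singular eigenvalue
perturbation \cite{abg}. What must be added is control of the temperature
dependence when the energies are unbounded in units of $T$. We obtain it from
convexity and a Liouville argument.

\paragraph{Quasi-phases and pseudo-transitions:}

Consider a chain whose nodal variables take $q$ values, which we call sectors.
Between neighboring nodes in sectors $i$ and $j$ lies any finite cell, classical
or quantum, with a temperature independent Hamiltonian $\mathcal H_{ij}$ and
magnetic moment $\mathcal M_{ij}$. The transfer matrix $\mathbf V$ has elements
\begin{equation}
V_{ij}={\rm Tr}\,\exp(-\beta\mathcal H_{ij}+\eta\mathcal M_{ij}),
\end{equation}
where $\beta=1/T$, $k_B=1$, and $\eta/\beta$ is an additional field. Every
classical chain with finitely many states per site and finite interactions of
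finite range takes this form after grouping sites. The free energy per cell is
$f=-T\ln\lambda$, with $\lambda$ the largest eigenvalue of $\mathbf V$.

We need only two properties of these weights. For real $(\beta,\eta)$ they are
positive and log-convex, by the Golden-Thompson and Schwarz inequalities, so
$\ln\lambda=\lim N^{-1}\ln{\rm Tr}\,\mathbf V^N$ is convex. For complex arguments
they obey $|{\rm Tr}\,{\rm e}^{X+{\rm i}Y}|\leqslant{\rm Tr}\,{\rm e}^{X}$, which
holds for Hermitian $X,Y$ by Trotter's formula and H\"older's inequality.

Since each chain is analytic, sharpness is a property of a sequence of chains.
For instance, one may approach a ground state boundary or increase a coupling.
We allow any sequence $n=1,2,\ldots$ with the same $q$, and magnify a window
$\beta=\beta_n-b_ny$, $\eta=b_n'z$. With $u=(y,z)$ define
\begin{equation}
\mathbf K_n(u)=\frac{{\rm e}^{-c_n\cdot u}\,\mathbf V_n(\beta,\eta)}
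{\lambda_n(\beta_n,0)},\qquad
\Phi_n(u)=\frac{1}{\omega_n}\ln\rho\bigl(\mathbf K_n(u)\bigr),
\label{eq:K}
\end{equation}
where $\rho$ is the spectral radius. The widths $b_n,b_n'>0$ and the linear
background $c_n$ are arbitrary, and the vertical scale $\omega_n>0$ tends to
zero. The field may be left out. At $z=0$ the specific heat and the
susceptibility are
\begin{equation}
C=\omega_n(\beta/b_n)^2\,\partial_y^2\Phi_n,\qquad
\chi=\beta\,\omega_n\,b_n'^{-2}\,\partial_z^2\Phi_n .
\end{equation}
We call $\Phi$ a \emph{scaling function} if, for some constant $L$ and all real $u$,
\begin{equation}
\Phi_n(u)\rightarrow\Phi(u),\qquad \Phi(u)\leqslant L|u|.
\label{eq:hyp}
\end{equation}
As $\Phi$ is convex and $\Phi(0)=0$, the bound says that the entropy and the
magnetization make a finite step in the chosen units. By convexity the
convergence is locally uniform, and first derivatives converge wherever $\Phi$
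is differentiable.

The usual pseudo-transitions always lead to such a function. Suppose that the
cells have at most $g$ levels and bounded moments, and that the entropy
$\mathcal S$ rises by at least $\Delta>0$ between the inverse temperatures
$\beta_n(1+\omega_n)$ and $\beta_n(1-\omega_n)$. Take $b_n=\beta_n\omega_n$,
$b_n'=\omega_n$ and $c_n=(-\omega_n\ln\lambda_n(\beta_n,0),0)$. With
$T_n=1/\beta_n$ we have, at $z=0$,
\begin{equation}
\tau\equiv\frac{T-T_n}{T}=\omega_ny,\qquad
\Phi_n=\frac{f(T_n)-f(T)}{\omega_nT},\qquad
\mathcal S=(1-\tau)\,\partial_y\Phi_n+\omega_n\Phi_n .
\label{eq:standard}
\end{equation}
Since $0\leqslant\mathcal S\leqslant\ln(qg)$, it follows that
$|\Phi_n(u)|\leqslant|y|\ln(qg)+|z|\max\|\mathcal M_{ij}\|$. Hence a subsequence
satisfies \eqref{eq:hyp}, and the slope of $\Phi$ rises by at least $\Delta$.
The general form \eqref{eq:K} also admits entropy steps that tend to zero and
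cells that grow with $n$.

Which functions $\Phi$ can appear? We call a real matrix \emph{Metzler} if its
off-diagonal elements are non-negative. Its eigenvalue of largest real part is
real, and we call it the leading eigenvalue.

\medskip\noindent
\textbf{Result 1.} \emph{For every scaling function there are a Metzler matrix
$G$ and real diagonal matrices $S$ and $M$, of size $m\leqslant q$, and constants
$N_n>0$, such that along a subsequence}
\begin{equation}
\frac{D_n(x,u)}{N_n}\rightarrow\det(x-G-yS-zM),\qquad
D_n(x,u)\equiv\det\bigl[1-{\rm e}^{-\omega_nx}\mathbf K_n(u)\bigr],
\label{eq:det}
\end{equation}
\emph{locally uniformly in complex $(x,y,z)$. In particular, $\Phi$ is the
leading eigenvalue of $G+yS+zM$. Conversely, every such leading eigenvalue,
shifted to vanish at the origin, is the scaling function of a sequence of chains
with $q$ sectors.}
\medskip

The $m$ rows of $G$ are the quasi-phases. In the units of
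\eqref{eq:standard}, $S_i$ and $M_i$ are their entropies and magnetizations, and
$\omega_nG_{ij}$ is the effective weight of a wall from $i$ to $j$.

The second assertion follows from \eqref{eq:det}. For real $u$, the point
$x=\Phi_n(u)$ is a zero of $D_n$ and no zero lies to its right. By Hurwitz's
theorem the same is true in the limit. Wherever the leading eigenvalue is simple,
which is everywhere if $G$ is irreducible, this zero is analytic and converges in
a complex neighborhood. Then all derivatives of $\Phi_n$ converge, including
$C$ and $\chi$ in scaled units.

Equation \eqref{eq:det} also locates all eigenvalues of $\mathbf V_n$ within
relative distance $O(\omega_n)$ of $\lambda_n$. By the correlation length $\xi$
we mean the decay length of the slowest of these modes, so that
$(\omega_n\xi)^{-1}\rightarrow\Phi-{\rm Re}\,x_2$, with $x_2$ the second
eigenvalue of $G+yS+zM$. Staggered modes, if present, are included by enlarging
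the unit cell.

A nonlinear $\Phi$ requires $m\geqslant2$. For the matrix of Ref.~\cite{souza}
this forces the ratio of the two eigenvalues to tend to one, that is,
$w_2/w_0\rightarrow1$ and $w_1/w_0\rightarrow0$. The condition proposed there is
therefore necessary. For $m=2$ and irreducible $G$ we recover the familiar square
root formula, whatever the value of $q$.

\paragraph{Elimination of the short-lived sectors:}

We now prove Result 1. We drop the index $n$ and pass to subsequences freely. All
statements hold on any given bounded set for large $n$, and errors $o(1)$ are
uniform on that set. Put $\zeta=(x,u)$ and
$B(\zeta)={\rm e}^{-\omega x}R^{-1}\mathbf K(u)R$, where the diagonal matrix $R$
contains the Perron vector of $\mathbf K(0)$. Then $D=\det(1-B)$, and $B$ has
three properties.
\begin{enumerate}
\item[(A)] Each $B_{ij}$ is analytic, is positive and log-convex for real
$\zeta$, and satisfies $|B_{ij}(\zeta)|\leqslant B_{ij}({\rm Re}\,\zeta)$.
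\item[(B)] For each real $u$ there is a positive vector $v$ with
$B(\Phi_n(u),u)\,v=v$.
\item[(C)] There are numbers $t_i>0$ such that, for real $x$,
\[
B_{ij}(x,0)=B_{ij}(0)\,[1+o(1)],\qquad
1-\sum_jB_{ij}(x,0)=t_i\,x\,[1+o(1)].
\]
\end{enumerate}
Initially $t_i=\omega$. Steps (i) and (iii) below use only these properties, and
step (ii) preserves them.

(i) \emph{Diagonal elements.} By (C) the matrix $B(0)$ is stochastic. Let
$e_i=\sum_{j\neq i}B_{ij}(0)$ be the probability of leaving sector $i$, and let
\[
\varphi_i=\lim\frac{t_i}{e_i+t_i}\in[0,1],\qquad
F_i=\frac{B_{ii}-1}{e_i+t_i}.
\]
Writing $1-B_{ii}=\sum_{j\neq i}B_{ij}+(1-\sum_jB_{ij})$, we get from (C)
\begin{equation}
F_i(x,0)=-(1-\varphi_i)-\varphi_ix+o(1).
\label{eq:Fline}
\end{equation}
A real point $(x,u)$ is the midpoint of
\begin{equation}
\zeta_1=\bigl(2x-\Phi_n(2u),\,0\bigr)\quad\text{and}\quad
\zeta_2=\bigl(\Phi_n(2u),\,2u\bigr).
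\label{eq:mid}
\end{equation}
The function $F_i$ is convex by (A), and $F_i(\zeta_2)\leqslant0$ by (B). Thus
$F_i(x,u)\leqslant\frac12F_i(\zeta_1)$, which we estimate by \eqref{eq:Fline} and
\eqref{eq:hyp}. Since (A) also gives
${\rm Re}\,F_i(\zeta)\leqslant F_i({\rm Re}\,\zeta)$, we find for complex $\zeta$
\begin{equation}
{\rm Re}\,F_i(\zeta)\leqslant\varphi_i\bigl(|x|+L|u|\bigr)+o(1).
\label{eq:ReF}
\end{equation}
The Borel-Carath\'eodory inequality, applied on complex lines through the origin,
gives
\[
\sup_{|\zeta|\leqslant r}|F_i|\leqslant
2\sup_{|\zeta|\leqslant2r}{\rm Re}\,F_i+3|F_i(0)|.
\]
By Montel's theorem a subsequence of $F_i$ converges to an entire function. By
\eqref{eq:ReF} and Liouville's theorem the limit is affine, and it is constant if
$\varphi_i=0$. Comparing with \eqref{eq:Fline}, we obtain
\begin{alignat}{2}
(1-B_{ii})/e_i&\rightarrow1, &&\text{if }\varphi_i=0,\label{eq:fast}\\
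(1-B_{ii})/t_i&\rightarrow x-G_{ii}-yS_i-zM_i,\qquad
&&\text{if }\varphi_i>0,\label{eq:slow}
\end{alignat}
with real $S_i$, $M_i$ and $G_{ii}=-\lim e_i/t_i$.

(ii) \emph{Short-lived sectors.} If $\varphi_l=0$ for some $l$, we remove this
sector and set
\begin{equation}
B'_{ij}=B_{ij}+\frac{B_{il}B_{lj}}{1-B_{ll}},\qquad
\det(1-B)=(1-B_{ll})\det(1-B').
\label{eq:schur}
\end{equation}
By \eqref{eq:fast}, $B_{ll}<1$ for real $\zeta$, so the denominator can be
expanded in a geometric series. Sums and products preserve (A). Property (B)
holds with $v$ restricted to the remaining sectors. The first part of (C) follows
from \eqref{eq:fast}. For the second part, the row deficits
$h_i=1-\sum_jB_{ij}$ satisfy $h_i'=h_i+B_{il}h_l/(1-B_{ll})$, so it holds with
$t_i'=t_i+B_{il}(0)\,t_l/e_l$.

We repeat (i) and (ii) until $\varphi_i>0$ for all remaining sectors. Their
number $m$ is at least one, because a single sector has $e_i=0$.

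(iii) \emph{Walls.} All ratios $e_i/t_i$ are now bounded, so we may define
$G_{ij}=\lim B_{ij}(0)/t_i\geqslant0$ for $i\neq j$. For a cycle through two or
more distinct sectors, let $W=\prod B_{ij}/t_i$, the product being over its
steps $i\rightarrow j$. By (C), $W(x,0)\rightarrow W_0=\prod G_{ij}$.

Property (B) gives $B_{ij}v_j\leqslant(1-B_{ii})v_i$ at $\zeta_2$. Multiplying
around the cycle and using \eqref{eq:slow} and \eqref{eq:hyp}, we get
$W(\zeta_2)\leqslant{\rm const}\,(1+|u|)^m$. Log-convexity gives
$W(x,u)^2\leqslant W(\zeta_1)W(\zeta_2)$. Therefore, by (A),
\[
|W(\zeta)|^2\leqslant{\rm const}\,(1+|{\rm Re}\,u|)^m+o(1).
\]
Every limit of $W$ is thus an entire function of polynomial growth, hence a
polynomial. It is bounded for purely imaginary $\zeta$, so it is the constant
$W_0$.

The determinant $\det(1-B)/\prod_it_i$ is a signed sum of products of the
diagonal terms \eqref{eq:slow} and of cycle weights $W$. It therefore tends to
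$\det(x-G-yS-zM)$. Each eliminated sector contributes a factor $e_l[1+o(1)]$ in
\eqref{eq:schur}. This proves \eqref{eq:det}, with $N_n=\prod_le_l\prod_it_i$.

(iv) \emph{Converse.} Let $G$, $S$, $M$ be given. Shifting or rescaling $S$ only
changes $c_n$ and $b_n$, so we may assume $0<S_i<\ln2$. Choose $\pi_i$ with
$-\pi_i\ln\pi_i-(1-\pi_i)\ln(1-\pi_i)=S_i$. Give the cell $(i,i)$ the moment
$M_i$ and two levels whose Boltzmann weights at $\beta=1$ are
$\pi_i{\rm e}^{\omega G_{ii}}$ and $(1-\pi_i){\rm e}^{\omega G_{ii}}$. For
$i\neq j$, give the cell $(i,j)$ no moment and one level of weight
$\omega G_{ij}+\omega^2$. At $\beta=1-\omega y$ and $\eta=\omega z$,
\[
\mathbf V=1+\omega\,(G+yS+zM)+o(\omega),
\]
which has the required limit as $\omega\rightarrow0$. If $m<q$, we give the cells
of the unused sectors energies so large that they do not affect this limit.

\paragraph{Nested pseudo-transitions:}

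When $G$ is reducible, $\Phi$ is the maximum of the leading eigenvalues of its
irreducible diagonal blocks. These are algebraic functions, so at $z=0$ the graph
of $\Phi$ consists of finitely many analytic arcs, possibly joined at corners. A
corner is an entropy jump that the window is too wide to resolve. Could part of
this jump be spread over so many scales that no window shows it? The next result
excludes this.

\medskip\noindent
\textbf{Result 2.} \emph{Let $z=0$, and let $\Phi$ have a corner at $y_0$, where
the leading eigenvalue has multiplicity $k$. Along a subsequence there is a
narrower window, with the same unit of entropy, whose scaling function $\Psi$ has
$k\times k$ matrices and satisfies $\Psi'(\pm\infty)=\Phi'(y_0\pm0)$. All corners
of $\Psi$ have multiplicity less than $k$. Consequently, the whole entropy step
is the sum of the steps along the analytic arcs of finitely many windows, nested
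at most $q-1$ times.}
\medskip

To prove it, let $x_1(y),\ldots,x_k(y)$ be the leading eigenvalues of the blocks
that attain $\Phi(y_0)$, and let $s_a=x_a'(y_0)$. These slopes are not all equal,
and $\Phi'(y_0\pm0)$ are the largest and the smallest of them. Fix a small circle
around $\Phi(y_0)$. By \eqref{eq:det} and Rouch\'e's theorem, for $y$ in a small
complex disc $U$ around $y_0$, the function $D_n$ has exactly $k$ zeros
$x_{n,a}(y)$ inside the circle. They converge uniformly, as an unordered set, to
the $x_a(y)$. For real $y\in U$ put
\[
\Gamma_n(y)=\max_a|x_{n,a}(y)-\Phi_n(y)|.
\]
This is positive, because the Perron root is simple. Its limit vanishes at $y_0$
and nowhere else nearby. Let $y_n$ minimize $\Gamma_n$ on a small closed interval
centered at $y_0$, and put $\epsilon_n=\Gamma_n(y_n)$. Then $y_n\rightarrow y_0$
and $\epsilon_n\rightarrow0$.

The functions $\Psi_n(y)=[\Phi_n(y_n+\epsilon_ny)-\Phi_n(y_n)]/\epsilon_n$ are
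again of the form \eqref{eq:K}, with $b_n$ and $\omega_n$ both multiplied by
$\epsilon_n$. Their slopes are bounded by convexity. Hence a subsequence
satisfies \eqref{eq:hyp}, and Result 1 provides matrices $\tilde G$ and
$\tilde S$. The new secular determinant is
$D_n(\Phi_n(y_n)+\epsilon_nx,\,y_n+\epsilon_ny)$. At $y=0$ it has $k$ zeros with
$|x|\leqslant1$, and all its other zeros go to infinity. So $\tilde G$ has size
$k$, and the eigenvalues of $\tilde G+y\tilde S$ are the limits of the rescaled
$x_{n,a}$. Since $y_n$ is a minimum, for every real $y$ one of these eigenvalues
is at distance at least $1$ from $\Psi(y)$. The leading eigenvalue therefore
never has multiplicity $k$.

It remains to compare the slopes. For $j=1,\ldots,k$ the power sum
$P_{n,j}(y)=\sum_a[x_{n,a}(y)-\Phi_n(y_n)]^j$ is analytic in $U$, and its limits
in the two windows are
\[
P_{n,j}(y)\rightarrow\sum_a[x_a(y)-\Phi(y_0)]^j,\qquad
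\epsilon_n^{-j}P_{n,j}(y_n+\epsilon_ny)\rightarrow
{\rm Tr}\,(\tilde G+y\tilde S)^j .
\]
Both limits are locally uniform in complex $y$. By the first, the $j$th
derivative of $P_{n,j}$ at $y_n$ tends to $j!\sum_as_a^j$. By the second, it
tends to $j!\,{\rm Tr}\,\tilde S^j$. Thus the diagonal elements of $\tilde S$ are
exactly the $s_a$, and $\Psi'(\pm\infty)$ are their largest and smallest values.
The last assertion follows by iteration, because a corner has multiplicity at
least two.

\paragraph{Quasi-critical exponents:}

The exponents describe the flanks of the peak, where we first let
$n\rightarrow\infty$ and then $|y|\rightarrow\infty$. We define $\alpha$,
$\gamma$ and $\nu$ by
\[
\partial_y^2\Phi\sim y^{-\alpha},\qquad
\partial_z^2\Phi\sim y^{-\gamma},\qquad
\Phi-{\rm Re}\,x_2\sim y^{\nu}\qquad(z=0,\ y\rightarrow+\infty).
\]
Primed exponents refer to $y\rightarrow-\infty$ and follow by changing the sign
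of $S$. In the units \eqref{eq:standard} the first law reads
$C\sim\omega^{\alpha-1}|\tau|^{-\alpha}$, as in Ref.~\cite{universal}.

For large $y$ a single irreducible block gives $\Phi$. If $S$ is a multiple of
the identity on that block, $\Phi$ is linear and there is no flank in this
window. So we may restrict to an irreducible $G$, with the $S_i$ not all equal.

Call a quasi-phase \emph{upper} if $S_i=S_{\max}$, and \emph{lower} otherwise.
Restrict $G$ to the upper quasi-phases, and let $c$ be the leading eigenvalue of
this restriction. Split it into irreducible blocks, and call a block
\emph{dominant} if its own leading eigenvalue is $c$. Each lower quasi-phase
counts as a block by itself. The \emph{wall graph} has these blocks as vertices,
with an arrow from one block to another whenever some $G_{ij}>0$ leads from the
first to the second.

\medskip\noindent
\textbf{Result 3.} \emph{(a) As $y\rightarrow+\infty$, the product
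$y^{\alpha}\,\partial_y^2\Phi$ tends to a positive constant, where}
\begin{equation}
\alpha=2+\theta,\qquad\theta=\min\frac pd .
\label{eq:alpha}
\end{equation}
\emph{The minimum is over the simple cycles of the wall graph that visit a
dominant block; $d$ is the number of dominant blocks on the cycle, and $p$ the
number of lower quasi-phases. The exponents that occur with $q$ sectors are
exactly the numbers $2+p/d$ with integers $p,d\geqslant1$ and $p+d\leqslant q$.
Every pair of rationals $\alpha,\alpha'>2$ occurs for some $q$.}

\emph{(b) If the transfer matrices are symmetric, then $\alpha=\alpha'=3$ for
every $q$.}

\emph{(c) If $G$ is irreducible and there is only one upper quasi-phase, then
$\alpha$ is an integer and $\nu=1$. Moreover $\gamma=\alpha$, provided that some
shortest cycle through this quasi-phase visits one of different magnetization.}
\medskip

For small $q$ the list in (a) is
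\[
q=2:\ \ 3;\qquad q=3:\ \ \tfrac52,\,3,\,4;\qquad
q=4:\ \ \tfrac73,\,\tfrac52,\,3,\,4,\,5 .
\]

(a) Every cycle of the wall graph visits a lower quasi-phase, since otherwise its
blocks would form one irreducible block. As $G$ is irreducible, some cycle visits
a dominant block. So $\theta$ is well defined and positive, and
$p+d\leqslant m$. Write $G=G_0+G_1$, with $G_0$ block diagonal and
$G_1\geqslant0$ containing the elements between different blocks. For small $x>0$
and large $y$ consider
\[
Q=(yS_{\max}+c+x-G_0-yS)^{-1}.
\]
This matrix is block diagonal, with positive blocks. By the Perron-Frobenius
theorem, their elements are of order $1/x$ for a dominant block, $1$ for any
other upper block, and $1/y$ for a lower quasi-phase.

We use two standard facts. By the regular splitting theorem \cite{berman},
$\Phi(y)<yS_{\max}+c+x$ if and only if $\rho(QG_1)<1$. Also, the spectral radius
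of a non-negative $m\times m$ matrix lies between $\mu$ and $m\mu$, where $\mu$
is the largest geometric mean of its elements around a cycle \cite{friedland}.

A cycle of $QG_1$ gives a closed walk in the wall graph, and every simple cycle
of the graph arises in this way. If the walk makes $d$ visits to dominant blocks
and $p$ to lower quasi-phases, its weight is of order $x^{-d}y^{-p}$. Decomposing
it into simple cycles shows that $p\geqslant\theta d$ and $p\geqslant1$. For
$x=\kappa y^{-\theta}$ the weight is of order $\kappa^{-d}y^{\theta d-p}$. If
$\kappa$ is a large constant, all weights are small for large $y$. If $\kappa$ is
a small constant, the weight of an optimal cycle is large. Hence
$\Phi(y)-yS_{\max}-c$ lies between two positive multiples of $y^{-\theta}$. Being
algebraic, this function has a convergent Puiseux series at infinity, which can
be differentiated term by term. This proves \eqref{eq:alpha}.

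To reach every value, take a directed ring with unit walls, made of $d$
quasi-phases with $S_i=1$ and $p$ with $S_i=0$. Its leading eigenvalue $x$ solves
\begin{equation}
(x-y)^d\,x^p=1,
\label{eq:ring}
\end{equation}
so that $\alpha=2+p/d$ and $\alpha'=2+d/p$. To prescribe both exponents, attach a
second ring, made of $d'$ quasi-phases with $S_i=-1$ and $p'$ with $S_i=0$, that
shares one quasi-phase of the latter kind with the first ring. The two rings are
the only simple cycles, so $\alpha=2+p/d$ and $\alpha'=2+p'/d'$. By Result 1,
these matrices come from actual chains.

(b) If $\mathbf V$ is symmetric, then $B(0)$ satisfies detailed balance, and
\eqref{eq:schur} preserves this property. So the product of the $G_{ij}$ around
any cycle equals the product in the opposite direction. In an irreducible block
every wall lies on a cycle, and therefore $G_{ij}>0$ implies $G_{ji}>0$. It
follows that no arrow joins two upper blocks. On any cycle each dominant block is
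then followed by a lower quasi-phase, which gives $\theta\geqslant1$. A dominant
block and one of its neighbors form a cycle with $p=d=1$. Thus $\theta=1$.

(c) Let $1$ be the upper quasi-phase. Every admissible cycle has $d=1$, so
$\theta=p$, where $p+1$ is the length of a shortest cycle through $1$. Put
$a_j=S_1-S_j>0$ and $a_j'=M_1-M_j$ for $j\neq1$. By Gershgorin's theorem,
$\Phi-{\rm Re}\,x_2=y\min_ja_j+O(1)$ at $z=0$, and so $\nu=1$.

The same theorem shows that the eigenvalue $\Phi=yS_1+zM_1+O(1)$ is isolated, and
hence analytic, for complex $z$ with $|z|/y$ below a small constant. Eliminate
the other quasi-phases from the eigenvalue equation and expand in powers of
$(a_jy+a_j'z)^{-1}$. This gives
\[
\Phi=yS_1+zM_1+G_{11}+\sum_{\mathcal C}W_{\mathcal C}
\prod_{j\in\mathcal C\setminus\{1\}}\frac1{a_jy+a_j'z}+O(y^{-p-1}),
\]
where $\mathcal C$ runs over the shortest cycles through $1$, and
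$W_{\mathcal C}>0$ is the product of their walls. Cauchy's estimate lets us
differentiate the remainder, so that at $z=0$
\[
\partial_z^2\Phi=y^{-p-2}\sum_{\mathcal C}\frac{W_{\mathcal C}}{\prod_ja_j}
\Bigl[\Bigl(\sum_j\frac{a_j'}{a_j}\Bigr)^2
+\sum_j\Bigl(\frac{a_j'}{a_j}\Bigr)^2\Bigr]+O(y^{-p-3}).
\]
The coefficient is positive under the stated condition, and then
$\gamma=p+2=\alpha$.

Parts (b) and (c) establish the exponents conjectured in Ref.~\cite{universal}
for symmetric transfer matrices of any size, with $\gamma$ and $\nu$ subject to
the conditions in (c). The other exponents in (a) need walls that follow each
other in a preferred order. We now show that ordinary pair interactions can
produce this.

\paragraph{Decorated Ising zigzag ladder:}

Each rung $j$ carries two Ising spins $\sigma_j,\sigma_j'=\pm1$ and a decorating
spin $\mu_j=\pm1$. The legs and one diagonal are ferromagnetic, the three bonds
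within a rung are antiferromagnetic, and a uniform field acts on all spins:
\begin{equation}
\mathcal H=\sum_j\Bigl[-J(\sigma_j\sigma_{j+1}+\sigma_j'\sigma_{j+1}'
+\sigma_j'\sigma_{j+1})+\tfrac{3J+\delta}{2}\,\sigma_j\sigma_j'
+\tfrac J2\,\mu_j(\sigma_j+\sigma_j')-J(\sigma_j+\sigma_j'+\mu_j)\Bigr],
\label{eq:H}
\end{equation}
with $0<\delta\ll J$. The first term equals $-2J-J\sigma_j\sigma_j'$ plus the wall
energy
\[
J\bigl[(1+\sigma_j\sigma_j')(1-\sigma_j\sigma_{j+1})
+(1-\sigma_j'\sigma_{j+1}')\bigr].
\]
We measure the remaining energy of a rung from $E_0=-(7J+\delta)/2$ and put
$\varepsilon={\rm e}^{-2\beta J}$. The levels in each sector are as follows.

(i) In sector $(++)$ the decorating spin is free. There is a twofold level
$\delta$, with weight $v_1=2{\rm e}^{-\beta\delta}$. This is a frustrated (FR)
state with magnetization $2$ per rung.

(ii) In sectors $(+-)$ and $(-+)$ the levels are $0$ and $2J$, so
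$v_2=1+\varepsilon$. These give the two ground states, with antiparallel (AF)
rungs and magnetization $1$.

(iii) In sector $(--)$ the levels are $2J+\delta$ and $6J+\delta$, so
$v_3={\rm e}^{-\beta\delta}\varepsilon(1+\varepsilon^2)$.

In the order $(++),(+-),(-+),(--)$ the transfer matrix is
\begin{equation}
\mathbf V={\rm e}^{-\beta E_0}\,{\rm diag}(v_1,v_2,v_2,v_3)
\begin{bmatrix}
1&\varepsilon&\varepsilon^2&\varepsilon^3\\
\varepsilon&1&\varepsilon&1\\
1&\varepsilon&1&\varepsilon\\
\varepsilon^3&\varepsilon^2&\varepsilon&1
\end{bmatrix}.
\end{equation}
Among the first three sectors, a wall and its reverse together cost $4J$, or $2J$
per wall. The ring $(++)\rightarrow(+-)\rightarrow(-+)\rightarrow(++)$ also costs
$4J$, which is only $4J/3$ per wall.

\paragraph{Quasi-phases of the zigzag ladder:}

The pseudo-critical temperature is $T_p=\delta/\ln2$, where $v_1=1$. We let
$\delta/J\rightarrow0$ and choose
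\[
\omega={\rm e}^{-4J/3T_p},\qquad\beta=(1-\omega y)/T_p,\qquad\eta=\omega z .
\]
In this window $\varepsilon^{2/3}=\omega[1+o(1)]$. The additional field
multiplies $v_2$ by ${\rm e}^{\eta}[1+o(\omega)]$ and $v_1$ by
${\rm e}^{2\eta}\cosh\eta$. After removing the common factor
${\rm e}^{\eta-\beta E_0}$, we have $v_2=1+o(\omega)$ and
$v_1=1+\omega Y+O(\omega^2)$, where $Y=y\ln2+z$.

Now replace $V_{ij}$ by $V_{ij}r_j/r_i$, with
$r=(1,\varepsilon^{-1/3},\varepsilon^{-2/3},\varepsilon^{1/2})$. The elements
then carry the following powers of $\varepsilon$:
\[
\begin{bmatrix}
0&2/3&4/3&7/2\\
4/3&0&2/3&5/6\\
2/3&4/3&0&13/6\\
7/2&13/6&5/6&1
\end{bmatrix}.
\]
The three walls of the ring equal $\omega[1+o(1)]$. All other off-diagonal
elements, and the last diagonal one, are $o(\omega)$. One eigenvalue therefore
tends to zero, and the other three are $1+\omega x+o(\omega)$, where
\begin{equation}
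x^2(x-Y)=1.
\label{eq:cubic}
\end{equation}
This is the ring \eqref{eq:ring} with $d=1$ and $p=2$. Let $x$ be its positive
root. Differentiating $Y=x-x^{-2}$, and using the convergence of derivatives in
Result 1, we obtain
\begin{equation}
\mathcal S\rightarrow\frac{x^3\ln2}{x^3+2},\qquad
\frac{\omega\,C}{(\ln2)^2}\rightarrow\frac{6x^5}{(x^3+2)^3},\qquad
\omega\,T_p\,\chi\rightarrow\frac{6x^5}{(x^3+2)^3}.
\end{equation}
The entropy rises from $0$ in the quasi-phase qAF to $\ln2$ in qFR. Since
$x\simeq Y$ for $Y\rightarrow+\infty$ and $x\simeq|Y|^{-1/2}$ for
$Y\rightarrow-\infty$, the two flanks are
\begin{equation}
C\simeq\begin{cases}
6\,(\ln2)^{-2}\,\omega^3\,\tau^{-4}, & T>T_p,\\[3pt]
\tfrac34\,(\ln2)^{-1/2}\,\omega^{3/2}\,|\tau|^{-5/2}, & T<T_p,
\end{cases}
\end{equation}
where $\tau=(T-T_p)/T$. Thus $\alpha=\gamma=4$ and $\alpha'=\gamma'=5/2$.

The other roots of \eqref{eq:cubic} give the correlation length. Above $T_p$ they
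tend to zero, so $\xi\simeq1/(\tau\ln2)$ and $\nu=1$. Below $T_p$ the second root
is close to $-|Y|^{-1/2}$, so $\xi\simeq|Y|^{1/2}/2\omega$ and $\nu'=-1/2$. The
correlation length keeps growing on this side, because a change between the two
AF orientations becomes rarer on cooling.

The Hamiltonian \eqref{eq:H} is invariant under a reflection of the chain
combined with the exchange of the legs. Hence a reflection that permutes the
sectors does not enforce $\alpha=3$.

\paragraph{Conclusions.}

For chains with $q$ sectors, the scaling functions with a finite step are exactly
the leading eigenvalues of $G+yS+zM$, with matrices of size at most $q$. The
weakly coupled quasi-phases, which earlier treatments assume, follow from the
existence of the step, and the two-sector formula of Ref.~\cite{souza} is the
first nontrivial case. Finitely many nested windows account for the whole entropy
change. The specific heat exponent is fixed by a cycle of walls. It equals $3$
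for symmetric transfer matrices, and in general it can be any rational number
above $2$. The zigzag ladder shows that unequal exponents on the two sides of the
peak already arise from Ising pair interactions in a uniform field. Our arguments
require a fixed finite number of nodal states. They do not cover continuous nodal
spins or fully quantum chains, where other scaling functions may appear.

\end{document}
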